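\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\capG}{\mathrm{cap}(\Gamma)}
\newcommand{\sta}{\stackrel{\ast}{\longrightarrow}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}

\begin{document}

\title[The limit distribution of the zeros on an archipelago]
{Bergman polynomials on an archipelago: the limit distribution of the zeros}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gustafsson, Putinar, Saff and Stylianopoulos attached a canonical measure $\beta$ to every archipelago, that is, to every finite union of Jordan domains with disjoint closures. They asked whether $\beta$ is always a limit distribution of the zeros of the Bergman polynomials. We show that, for an arbitrary archipelago, all limit distributions have the potential of $\beta$ outside the regions where this potential is constant. We then determine what happens in those regions for rough islands, for islands with one singular analytic corner, and for islands whose Riemann map has algebraic singularities. For archipelagos made of such islands, which include all polygons, disks, ellipses and lemniscates, the zeros converge to $\beta$ with one exception: the degrees $n$ for which $\chi^{n+1}$ is exponentially close to $1$, where $\chi$ runs over a finite set produced by hidden symmetries. In particular the answer to the question is affirmative for them. Examples show that both rational and irrational rotations $\chi$ create exceptions, and that convergence of the full sequence can fail on a single $C^\infty$ island.
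\end{abstract}

\maketitle

\section{Introduction}

Let $G=\bigcup_{j=1}^N G_j$ be an archipelago, and let $P_n$ be the polynomials orthonormal with respect to area measure on $G$. Plots of their zeros show a rich geometry. On some islands the zeros follow the shore. On others they gather on arcs and loops far inland, whose position depends on the neighboring islands.

Gustafsson, Putinar, Saff and Stylianopoulos \cite{GPSS} found the object behind these pictures. It is a probability measure $\beta$, built from the Green function of the exterior and the Riemann maps of the islands. They proved that in each component of $\C\setminus\operatorname{supp}\beta$ the potential of $\beta$ is attained by the zeros along some subsequence. This subsequence may depend on the component. They left open whether $\beta$ itself is always a limit distribution \cite[Remark 6.3]{GPSS}, and even whether two singular islands admit a common subsequence \cite[\S 6.2, Case I]{GPSS}. Their lemniscate $|z^m-1|<r^m$ shows that the full sequence need not converge: the degrees with $m\mid n+1$ behave differently from the rest.

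Most of what is known beyond this concerns a single island. Levin, Saff and Stylianopoulos \cite{LSS} obtained convergence to the equilibrium measure along a subsequence when the boundary is singular. Analytic boundaries were studied by Mi\~na-D\'{\i}az \cite{MD} and by Dragnev and Mi\~na-D\'{\i}az \cite{DM}, and reflection-invariant corners by Mi\~na-D\'{\i}az and Wennman \cite{MW}. These papers rest on strong asymptotics. By potential theory alone, Saff and Stylianopoulos \cite{SS} showed that an inward corner forces convergence of the full sequence, for any asymptotically extremal polynomials. Their argument applies to several islands, but not to convex polygons or to the lemniscate above.

In this paper we find the limit distribution for a class of archipelagos that contains every example in \cite{GPSS}. The result, Theorem~\ref{thm:main}, is that the zeros converge to $\beta$ along every sequence of degrees on which
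$$
|\chi^{n+1}-1|^{1/n}\to1\qquad\text{for all }\chi\in\cX .
$$
Here $\cX$ is a finite set of unimodular numbers different from $1$. It is empty unless the Green function and a Riemann map share a local symmetry. Thus the arithmetic of the lemniscate is the only obstruction to convergence in this class, and there is always convergence along a set of degrees of positive density.

No strong asymptotics are used. For this reason the islands can be treated one at a time, with no assumption on the others (Theorem~\ref{thm:island}). For instance, one singular analytic corner determines the zero distribution on its island, however irregular the rest of the archipelago is.

The proof works with the Cauchy transform $C_n$ of $\overline{P_n}\,dA$, whose size is known up to a factor $e^{o(n)}$. If $P_n$ is abnormally small on an open set, then $C_n$ nearly annihilates all polynomials in the Riemann map. We choose such a polynomial so that it creates a simple saddle point close to a singularity, and so that the integrand is positive near that saddle. Test functions of constant sign are familiar from the work of Stahl \cite{St} and of Gonchar and Rakhmanov \cite{GR} on complex orthogonality, and we borrow that idea from them. The contribution of the saddle can be cancelled only by a second branch of $C_n$. Continuing both branches to infinity, where $C_n$ vanishes to order exactly $n+1$, gives the arithmetic condition.

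We do not answer the question of \cite{GPSS} for every archipelago. It remains open, for example, for two islands with $C^\infty$ non-analytic boundaries, and for analytic islands whose Riemann maps have a natural boundary. Proposition~\ref{pro:smooth} shows that in the first of these cases convergence of the full sequence cannot be expected.

Sections~\ref{sec:basic} and~\ref{sec:prelim} contain the notation and the tools. The main results are stated in Section~\ref{sec:zeros}, together with case studies. Section~\ref{sec:lemn} gives two examples built from lemniscates. All proofs are in Section~\ref{sec:proofs}.

\section{Basic concepts}\label{sec:basic}

\subsection{General notation}
The islands $G_1,\dots,G_N$, $N\ge1$, are bounded Jordan domains with disjoint closures. We put $\Gamma_j=\partial G_j$, $\Gamma=\partial G$ and $\Omega=\overline{\C}\setminus\overline G$. The Bergman polynomials are $P_n(z)=\lambda_nz^n+\cdots$, $\lambda_n>0$, and $\nu_n$ is the normalized counting measure of the zeros of $P_n$. The set of weak* cluster points of $\{\nu_n\}$ is denoted by $\mathcal C$, and $U^\sigma$ is the logarithmic potential of $\sigma$. Area measure on $G$ is regular \cite[Lemma 3.2, Proposition 3.1]{GPSS}, so
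\begin{equation}\label{eq:reg}
\lambda_n^{1/n}\to 1/\capG,\qquad \max_{\overline G}|P_n|^{1/n}\to1 .
\end{equation}

The letter $\cN$ denotes an infinite set of degrees. A quantity is \emph{exponentially small} if it is $O(e^{-cn})$ for some $c>0$. We write $\|f\|_M=\max_{|t|\le M}|f(t)|$. The two-constants theorem will be used in the following form.
\begin{itemize}
\item[(P)] Let $v_n$ be subharmonic in a domain, with $v_n\le o(n)$ locally uniformly. If $v_n\le-cn$ on a nondegenerate continuum, then on each compact subset $v_n\le-c'n$ for some $c'>0$ and all large $n$.
\end{itemize}

\subsection{The Green function}
Let $g$ be the Green function of $\Omega$ with pole at infinity, extended by zero, and let $\mu_\Gamma$ be the equilibrium measure. The multi-valued function $\Phi=\exp(g+ig^*)$ has a branch near infinity that is univalent and asymptotic to $z/\capG$.

For $R>1$ let $\cG_{j,R}$ be the component of $\{g<\log R\}$ that contains $G_j$, and put $\cG_{j,1}=G_j$. Let $R_j$ be the largest $R$ for which $\cG_{j,R}$ contains no other island; $R_1=\infty$ if $N=1$. With $b_j=\mu_\Gamma(\Gamma_j)$, the function
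$$
W_j=\exp\{(g+ig^*)/b_j\}
$$
maps $\cG_{j,R_j}\setminus\overline G_j$ conformally onto the annulus $1<|w|<R_j^{1/b_j}$. It extends homeomorphically to $\Gamma_j$. For finite $R\in(1,R_j]$, the boundary of $\cG_{j,R}$ is a Jordan curve that is analytic except at the critical points of $g$. It contains such a point exactly when $R=R_j$.

\subsection{The canonical measure and its plateaus}
Fix conformal maps $\varphi_j$ of $G_j$ onto the unit disk. Let $\rho_j$ be the largest $R\in[1,R_j]$ such that $\varphi_j$ is meromorphic in $\cG_{j,R}$, and put $\cG_j^*=\cG_{j,\rho_j}$. The island is \emph{singular} if $\rho_j=1$. Define $h=g$ in $\overline\Omega$, and for $\zeta\in G_j$ put
\begin{equation}\label{eq:h}
h(\zeta)=-\min\Bigl(\{\log\rho_j\}\cup\bigl\{g(z):\ z\in\cG_j^*,\ \varphi_j(z)=1/\overline{\varphi_j(\zeta)}\bigr\}\Bigr).
\end{equation}
We use the following facts from \cite[Theorem 6.1 and its proof]{GPSS}.
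\begin{itemize}
\item[(F1)] The function $h:\C\to[-\infty,\infty)$ is continuous and subharmonic, and it is bounded below if $N\ge2$. The measure $\beta=\frac1{2\pi}\Delta h$ is a probability measure, and $U^\beta=-\log\capG-h$.
\item[(F2)] Every $\sigma\in\mathcal C$ satisfies $U^\sigma\ge U^\beta$ in $\C$, with equality in $\Omega$.
\item[(F3)] For each component of $\C\setminus\operatorname{supp}\beta$ there is a $\sigma\in\mathcal C$ with $U^\sigma=U^\beta$ in that component.
\end{itemize}

A \emph{plateau} of $G_j$ is a component of the interior of the set
$$
\{\zeta\in G_j:\ 1/\overline{\varphi_j(\zeta)}\notin\varphi_j(\cG_j^*)\}.
$$
On a plateau $h$ has the constant value $-\log\rho_j$. A singular island is itself a plateau. If $\rho_j=\infty$, then $\varphi_j$ has dense image and there is no plateau.

We say that $\cN$ is \emph{deficient} on a plateau $D\subset G_j$ if, for some closed disk $K\subset D$,
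$$
\limsup_{n\in\cN}\ \max_K|P_n|^{1/n}<1/\rho_j .
$$

\section{Preliminaries}\label{sec:prelim}

\subsection{The Cauchy transform}
The function
$$
C_n(z)=\int_G\frac{\overline{P_n(w)}}{z-w}\,dA(w)
$$
is continuous in $\C$ and analytic in $\Omega$.

\begin{lemma}\label{lem:C}
For every archipelago the following hold.
\begin{itemize}
\item[(a)] $\log|C_n|+(n+1)g\le o(n)$, uniformly in $\C$.
\item[(b)] The value of $\Phi^{n+1}C_n$ at infinity is $1/(\lambda_n\capG^{n+1})=e^{o(n)}$.
\item[(c)] On every closed disk in $\Omega$, the maxima of $\log|C_n|+ng$ and of $\log|C_n'|+ng$ are $o(n)$.
\end{itemize}
\end{lemma}

Let $U$ be a Jordan domain with piecewise analytic boundary. Let $F$ be analytic in $U$ and continuous up to $\partial U$, except possibly at one boundary point $z_0$, where $F=O(|z-z_0|^{-a})$ with $a<1$. Then Fubini's theorem and Cauchy's formula give
\begin{equation}\label{eq:stokes}
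\int_{U\cap G}F\,\overline{P_n}\,dA=\frac1{2\pi i}\int_{\partial U}F\,C_n\,dz .
\end{equation}

The Bergman kernel of $G$ vanishes between different islands, and on $G_j$ it equals $\pi^{-1}\varphi_j'(z)\overline{\varphi_j'(\zeta)}\,(1-\varphi_j(z)\overline{\varphi_j(\zeta)})^{-2}$. So for $\zeta\in G_j$ and $\tau=1/\overline{\varphi_j(\zeta)}\ne\infty$,
\begin{equation}\label{eq:H}
\overline{P_n(\zeta)}=\frac{\tau^2\,\overline{\varphi_j'(\zeta)}}{\pi}\,H_n(\tau),\qquad
H_n(\tau):=\int_{G_j}\frac{\varphi_j'\,\overline{P_n}}{(\varphi_j-\tau)^2}\,dA .
\end{equation}

\begin{lemma}\label{lem:def}
Let $\cN$ be deficient on a plateau of $G_j$. Then there are a M\"obius transform $\psi$ of $\varphi_j$, bounded in $\cG_j^*$, and constants $\eta,M>0$ such that
\begin{equation}\label{eq:def}
\Bigl|\int_{G_j}f(\psi)\,\psi'\,\overline{P_n}\,dA\Bigr|\le\rho_j^{-n}e^{-\eta n}\|f\|_M
\end{equation}
for all entire functions $f$ and all large $n\in\cN$.
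\end{lemma}

\subsection{Laplace integrals that cannot cancel}
The next lemma is our main tool. Put $\Sigma=\{\xi:0<|\xi|<r,\ |\arg\xi|<\pi/4\}$, and fix $r_0\in(0,r)$.

\begin{lemma}\label{lem:laplace}
Let $T_1,\dots,T_m$ be distinct bounded analytic functions in $\Sigma$ with
$$
T_i(\xi)=t_i+a_i\xi^{\kappa_i}(1+o(1))\quad\text{as }\xi\to0,\qquad a_i\ne0,\ \kappa_i>0 .
$$
Let $q$ be a polynomial such that $q(T_i(\xi))=o(\xi)$ as $\xi\to0$ and $\Re q(T_i(\xi))<\xi$ for $0<\xi\le r_0$. Let $A_{i,n}$ be analytic in $\Sigma$ with $|A_{i,n}|\le e^{o(n)}$. Suppose that, for some $\eta,M>0$, all polynomials $f$ and all large $n\in\cN$,
\begin{equation}\label{eq:lap}
\Bigl|\sum_{i=1}^m\int_0^{r_0}e^{-n\xi+nq(T_i)}A_{i,n}\,f(T_i)\,T_i'\,d\xi\Bigr|\le e^{-\eta n}\|f\|_M .
\end{equation}
Then for some $i$ the functions $A_{i,n}$, $n\in\cN$, are exponentially small on every compact subset of $\Sigma$.
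\end{lemma}

\subsection{Analytic corners}\label{sub:corner}
A point $z_0\in\Gamma_j$ is an \emph{analytic corner} if, near $z_0$, the curve $\Gamma_j$ consists of two regular analytic arcs that meet at an interior angle $\alpha\pi$ with $0<\alpha<2$. The value $\alpha=1$ is allowed. The corner is \emph{singular} if $\varphi_j$ does not extend analytically to a neighborhood of $z_0$. This is always the case when $1/\alpha$ is not an integer.

We need only the leading term of Lehman's expansion \cite{Le}. Let $F$ map a half-disk centered at $0$ conformally onto a one-sided neighborhood of an analytic corner $z_0=F(0)$ of angle $\alpha\pi$, the diameter going to the two arcs. Then $F$ continues by reflection to every sector of the logarithmic surface, of finite opening and small radius, and there $F(t)=z_0+at^\alpha(1+o(1))$ with $a\ne0$. The same holds for $F^{-1}$, with exponent $1/\alpha$.

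\subsection{Arms and hidden symmetries}\label{sub:arms}
We call a non-singular island \emph{algebraic} if $\rho_j=\infty$, or if $\varphi_j$ continues meromorphically across $\partial\cG_j^*$ except at finitely many points $c$, near each of which it is a convergent series in a fractional power of $z-c$ with finitely many negative terms.

Let $G_j$ be algebraic with $\rho_j<\infty$. Let $E_j$ be the set of points of $\partial\cG_j^*$ that are critical for $g$, or at which $\varphi_j$ is not meromorphic. It is finite, and it is nonempty by the maximality of $\rho_j$. For $c\in E_j$ and small $\xi$ with $\pi/2<\arg\xi<3\pi/2$, put
$$
z_c(\xi)=W_j^{-1}\bigl(W_j(c)\,e^{\xi/b_j}\bigr).
$$
Both $z_c$ and $\varphi_j\circ z_c$ are series in a fractional power of $\xi$, so they continue to all values of $\arg\xi$. Their branches near $\arg\xi=0$ are denoted by $(z_c^+,\varphi_c^+)$, and their branches near $\arg\xi=2\pi$ by $(z_c^-,\varphi_c^-)$. We regard these as functions on a small sector $\Sigma$, and call them the two \emph{arms} at $c$. They satisfy
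\begin{equation}\label{eq:level}
g(z_c^\pm(\xi))=\log\rho_j+\Re\xi .
\end{equation}
A \emph{hidden symmetry} is a pair $c,c'\in E_j$, possibly equal, with $\varphi_c^+\equiv\varphi_{c'}^-$.

\begin{lemma}\label{lem:arms}
\begin{itemize}
\item[(a)] If $\varphi_c^+\equiv\varphi_{c'}^+$ or $\varphi_c^-\equiv\varphi_{c'}^-$, then $c=c'$.
\item[(b)] Let $c,c'$ be a hidden symmetry. Then $z_c^+\not\equiv z_{c'}^-$. Both functions continue analytically to a neighborhood of some horizontal ray from a point of $\Sigma$ to $+\infty$, and far out on this ray
$$
\Phi(z_{c'}^-(\xi))=\chi\,\Phi(z_c^+(\xi))
$$
for a constant $\chi$ with $|\chi|=1$ and $\chi\ne1$.
\end{itemize}
\end{lemma}

Thus a hidden symmetry gives a local conformal map, different from the identity, that preserves $g$ and carries one branch of $\varphi_j$ to another. At infinity it becomes a rotation. We fix one ray for each hidden symmetry, and let $\cX_j$ be the finite set of the resulting numbers $\chi$. If $\rho_j=\infty$ we put $\cX_j=\emptyset$.

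\section{Asymptotic behavior of zeros}\label{sec:zeros}

\subsection{General statements}
Let $\omega_j$ be the harmonic measure of $G_j$ at a fixed interior point. We consider three types of island.
\begin{itemize}
\item[(A)] $G_j$ is singular, and there is no constant $C$ with $\omega_j\le C\mu_\Gamma$.
\item[(B)] $\Gamma_j$ has at least one singular analytic corner.
\item[(C)] $G_j$ is non-singular and algebraic.
\end{itemize}
Type (A) includes the islands with an inward corner or cusp between smooth arcs, and those whose inner and outer harmonic measures are mutually singular. In type (B) nothing is assumed about $\Gamma_j$ away from the corner.

\begin{theorem}\label{thm:main}
Assume that every island is of type \textup{(A)}, \textup{(B)} or \textup{(C)}. Let $\cX$ be the union of the sets $\cX_j$ over the islands of type \textup{(C)}. Then $\nu_n\sta\beta$ along every sequence $\cN$ such that
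\begin{equation}\label{eq:dioph}
\lim_{n\in\cN}|\chi^{n+1}-1|^{1/n}=1\qquad\text{for all }\chi\in\cX .
\end{equation}
In particular:
\begin{itemize}
\item[(i)] $\nu_n\sta\beta$ along a set of degrees of positive density, so $\beta\in\mathcal C$;
\item[(ii)] if $\cX$ contains no root of unity, this set can be taken of density one;
\item[(iii)] if there is no hidden symmetry, the full sequence converges to $\beta$.
\end{itemize}
\end{theorem}

The theorem follows from the next two results, which hold for every archipelago. The first reduces the problem to the plateaus. For a single analytic island it is contained in the work of Dragnev and Mi\~na-D\'{\i}az \cite{DM}.

\begin{theorem}\label{thm:off}
Let $G$ be any archipelago. Every $\sigma\in\mathcal C$ satisfies $U^\sigma=U^\beta$ at all points outside the plateaus. If $\nu_n\sta\sigma$ along $\cN$ and $U^\sigma\not\equiv U^\beta$ on a plateau, then $\cN$ is deficient on that plateau.
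\end{theorem}

\begin{theorem}\label{thm:island}
Let $G_j$ be an island of an arbitrary archipelago.
\begin{itemize}
\item[(i)] If $G_j$ is of type \textup{(A)} or \textup{(B)}, then no sequence is deficient on $G_j$. Consequently $\nu_n|_V\sta\mu_\Gamma|_V$ along the full sequence, for every neighborhood $V$ of $\overline G_j$ whose closure misses the closures of the other islands.
\item[(ii)] If $G_j$ is of type \textup{(C)} and $\cN$ is deficient on one of its plateaus, then for some $\chi\in\cX_j$ the numbers $\chi^{n+1}-1$, $n\in\cN$, are exponentially small.
\end{itemize}
\end{theorem}

The argument for type (A) is a variant of the one in \cite{SS}. Because of (F3), one island may be left uncontrolled.

\begin{corollary}\label{cor:one}
Assume that one island is singular but otherwise arbitrary, and that every other island is of type \textup{(A)}, of type \textup{(B)}, or of type \textup{(C)} without hidden symmetry. Then $\beta\in\mathcal C$. In particular, two singular islands admit a common subsequence as soon as one of them is of type \textup{(A)} or \textup{(B)}.
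\end{corollary}

\subsection{Case studies}

\noindent\textit{Case I: Polygons.}
A polygon with an angle that is not of the form $\pi/k$, $k\in\mathbb N$, is of type (B). The remaining polygons are the rectangles and three classical triangles. Their Riemann maps are elliptic functions, so they are of type (C).

\medskip\noindent\textit{Case II: Disks.}
A disk is of type (C). Its Riemann map is injective, so by Lemma~\ref{lem:arms}(b) it has no hidden symmetry. Hence the full sequence converges for any archipelago of disks and of polygons other than those just listed. This covers Examples 6.1, 6.2 and 6.6 of \cite{GPSS}. When the plateau of a disk has an inward corner, the method of \cite{SS} applies to it as well.

\medskip\noindent\textit{Case III: Meromorphic or algebraic Riemann maps.}
A non-singular island is of type (C) whenever $\varphi_j$ is meromorphic in $\C$ or is an algebraic function. Examples are ellipses, half-disks, lenses with angles $\pi/k$, and the components of a nonsingular lemniscate. Theorem~\ref{thm:main} therefore applies to every archipelago of polygons, disks, ellipses and such lemniscates, in any position.

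\medskip\noindent\textit{Case IV: Two islands.}
If $N=2$, then $g$ has a single critical point $c$. Suppose that $\varphi_j$ is meromorphic in $\C$. Then $E_j=\{c\}$, and a hidden symmetry requires $\varphi_j$ to be non-injective near $c$. The two gradient lines from $c$ to infinity separate the islands, so $\chi=e^{\pm2\pi ib_1}$. Hence $G_j$ causes no exceptional degrees unless the critical point of $g$ is also a critical point of $\varphi_j$. For a half-disk or a lens, the only critical points of $\varphi_j$ are the corners. So the full sequence converges in Examples 6.4 and 6.5 of \cite{GPSS} too.

\section{Two examples: lemniscate islands}\label{sec:lemn}

The first example shows that condition \eqref{eq:dioph} reflects a real phenomenon, for irrational rotations as well as for rational ones.

\begin{proposition}\label{pro:lemn}
For $1/3<b<2/3$ let $G=\{z:|z-1|^b|z+1|^{1-b}<1/2\}$. This archipelago has two islands of type \textup{(C)}, and $\cX\subset\{e^{\pm2\pi ib}\}$.
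\begin{itemize}
\item[(i)] If $b$ is irrational and not a Liouville number, the full sequence converges to $\beta$.
\item[(ii)] If $b=k/m$ in lowest terms, then $\nu_n\sta\beta$ along $m\nmid n+1$, and $\nu_n\sta b\delta_1+(1-b)\delta_{-1}\ne\beta$ along $m\mid n+1$.
\item[(iii)] For a dense $G_\delta$ set of $b$, some subsequence of $\{\nu_n\}$ converges to a measure carried by $\{-1,1\}$. In particular, the full sequence diverges for some irrational $b$.
\end{itemize}
\end{proposition}

The second example shows that Theorem~\ref{thm:island}(i) does not extend to all singular islands. Hence the subsequence in the theorem of \cite{LSS} cannot be removed.

\begin{proposition}\label{pro:smooth}
There is a singular Jordan domain with $C^\infty$ boundary, containing the origin, such that some $\sigma\in\mathcal C$ has $\sigma(\{0\})=1/2$.
\end{proposition}

\section{Proofs}\label{sec:proofs}

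When one island is fixed we drop the index $j$ from $\varphi_j$, $W_j$, $\rho_j$, $b_j$ and $\cG_j^*$.

\subsection{The preliminary lemmas}

\noindent\textbf{Proof of Lemma~\ref{lem:C}.}
By orthogonality, $C_n(z)=\lambda_n^{-1}z^{-n-1}+\cdots$ near infinity. With \eqref{eq:reg} this gives (b). It also shows that $v_n=\log|C_n|+(n+1)g$ is subharmonic in $\Omega$, including at infinity. By \eqref{eq:reg}, $|C_n|\le e^{o(n)}$ in $\C$, so the maximum principle gives (a).

If $v_n\le-cn$ on a disk along a subsequence, then (P) contradicts (b). This proves (c) for $C_n$. Cauchy's estimate on disks of radius $1/n$ gives $\log|C_n'|+(n+2)g\le o(n)$ locally uniformly in $\Omega$. This function is subharmonic, and its value at infinity is $o(n)$. So the same argument applies to $C_n'$. \qed

\medskip\noindent\textbf{Proof of Lemma~\ref{lem:def}.}
By \eqref{eq:H}, $|H_n|\le\rho^{-n}e^{-2\eta n}$ on some disk $|\tau-\tau_0|\le s$, for some $\eta>0$ and all large $n\in\cN$. We may assume that $\varphi$ omits a neighborhood of this disk in $\cG^*$. Put $\psi=1/(\varphi-\tau_0)$. Then
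$$
H_n(\tau)=-\sum_{k\ge0}(k+1)(\tau-\tau_0)^k\int_{G_j}\psi^k\psi'\,\overline{P_n}\,dA .
$$
By Cauchy's estimate, the $k$th integral is at most $s^{-k}\rho^{-n}e^{-2\eta n}$ in modulus. Expanding $f$ in its Taylor series gives \eqref{eq:def} with $M=2/s$. \qed

\medskip\noindent\textbf{Proof of Lemma~\ref{lem:laplace}.}
We enlarge $M$ so that $|T_i|\le M$. We may also decrease $r_0$, at the cost of decreasing $\eta$, because the part removed from the integrals is exponentially small compared with $\|f\|_M$.

\smallskip\emph{Step 1: creating saddle points.}
Let $f_0$ be the monic polynomial with simple zeros at the distinct values among the $t_i$. For $\theta>0$ put
$$
S_i(\xi)=-\xi+q(T_i(\xi))+\theta\log f_0(T_i(\xi)).
$$
By Cauchy's estimates, in $|\arg\xi|<\pi/8$ we have
\begin{equation}\label{eq:Sprime}
S_i'(\xi)=-1+\varepsilon_1(\xi)+\theta\,\frac{\kappa_i+\varepsilon_2(\xi)}{\xi},
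\end{equation}
where $\varepsilon_1,\varepsilon_2$ do not depend on $\theta$ and tend to $0$ with $\xi$. Choose $r_0$ so that $|\varepsilon_1|\le1/4$ and $|\varepsilon_2|\le\kappa_i/4$ for $|\xi|\le r_0$. Then $\Re S_i$ increases on $(0,\kappa_i\theta/2]$ and decreases on $[2\kappa_i\theta,r_0]$.

As $\theta\to0$, the functions $\theta^{-1}(S_i(\theta x)-S_i(\theta))$ converge to $1-x+\kappa_i\log x$, uniformly near the segment $[\kappa_i/2,2\kappa_i]$. On this segment the limit has a unique nondegenerate maximum at $x=\kappa_i$. So for small $\theta$ the function $S_i$ has a simple critical point
$$
\xi_i(\theta)=\theta(\kappa_i+o(1)),
$$
which depends analytically on $\theta$. After a small deformation of $[\kappa_i\theta/2,2\kappa_i\theta]$, the $i$th path of integration passes through $\xi_i(\theta)$ along the arc of steepest descent, and $\Re S_i$ attains its maximum on the path at this point only. The height $m_i=\Re S_i(\xi_i(\theta))$ is $O(\theta\log(1/\theta))$.

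\smallskip\emph{Step 2: separating the saddle values.}
Put $\tau_i(\theta)=T_i(\xi_i(\theta))$. The equation for the critical point reads
\begin{equation}\label{eq:saddle}
T_i'(\xi_i)\,\bigl(q'+\theta f_0'/f_0\bigr)(\tau_i)=1 .
\end{equation}
Suppose that $\tau_i(\theta)\equiv\tau_l(\theta)$ for some $i\ne l$. Then $T_i'(\xi_i)=T_l'(\xi_l)\ne0$ by \eqref{eq:saddle}. Differentiating $T_i(\xi_i(\theta))=T_l(\xi_l(\theta))$ gives $\xi_i'(\theta)=\xi_l'(\theta)$. Both points tend to $0$ with $\theta$, so $\xi_i\equiv\xi_l$. Hence $T_i\equiv T_l$, contrary to assumption.

By analyticity in $\theta$, we can therefore fix a small $\theta$ for which the $\tau_i$ are distinct, all $m_i>-\eta/4$, and $\|f_0\|_M^\theta<e^{\eta/4}$. Number the terms so that $m_1=\max_im_i$.

\smallskip\emph{Step 3: making the integrand positive.}
Let $k=\lceil\theta n\rceil$. We shall take $f=f_0^kp_n$ in \eqref{eq:lap}, with $p_n$ a polynomial. The $i$th integrand is then
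$$
e^{nS_i}\,A_{i,n}\,f_0(T_i)^{k-\theta n}\,p_n(T_i)\,T_i' ,
$$
and the factor $f_0(T_i)^{k-\theta n}$ is bounded.

Near $\xi_1$ introduce the coordinate $x$ by $S_1=S_1(\xi_1)-x^2$, so that the path is the real $x$-axis. Since $T_1'(\xi_1)\ne0$, the variable $t=T_1(\xi)$ is a local coordinate too. In a fixed disk $|x|<x_0$, the function
$$
B_n(x)=A_{1,n}\,f_0(t)^{k-\theta n}\,\frac{dt}{dx}
$$
is analytic and bounded by $e^{o(n)}$.

Choose disjoint closed disks $\Delta_i$ centered at $\tau_i$, such that a neighborhood of $\Delta_1$ corresponds to a part of $|x|<x_0$. On the $i$th path choose a subarc around $\xi_i$ whose image under $T_i$ lies in $\Delta_i$. For $i=1$ let this subarc be $-a\le x\le a$. Off these subarcs we have $\Re S_i\le m_1-\gamma$ for some $\gamma>0$.

Consider the function that equals $\overline{B_n(\overline{x(t)})}$ near $\Delta_1$ and $0$ near the other disks. It is analytic and bounded by $e^{o(n)}$ in a fixed neighborhood of $\bigcup\Delta_i$. By the Bernstein--Walsh theorem and Bernstein's lemma \cite[\S\S 5.5, 6.3]{Ra}, there are $c,C>0$ with the following property. For every $\delta>0$, this function is approximated on $\bigcup\Delta_i$, within $e^{o(n)-c\delta n}$, by a polynomial $p_n$ of degree at most $\delta n$, and $\|p_n\|_M\le e^{o(n)+C\delta n}$. Fix $\delta$ with $C\delta<\min(\gamma,\eta/2)$.

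On the first subarc, $B_np_n$ equals $|B_n|^2$ up to the error of approximation. On the other subarcs, $p_n$ is no larger than that error. Dividing \eqref{eq:lap} by $e^{nm_1}$ we obtain
$$
\int_{-a}^ae^{-nx^2}|B_n(x)|^2\,dx\le e^{o(n)}\bigl(e^{-c\delta n}+e^{-(\gamma-C\delta)n}+e^{-(\eta/2-C\delta)n}\bigr).
$$
The right side is exponentially small. Hence so is $\int_{-a'}^{a'}|B_n|^2dx$, for a small $a'>0$, and so is $\int_0^xB_n$ for $x\in[-a',a']$. By (P) and Cauchy's estimate, $B_n$ is exponentially small on a disk. The same then holds for $A_{1,n}$, and (P) completes the proof. \qed

\medskip
We shall use the following observation twice. Suppose that $\rho>1$ and $|\omega|=1$. Then
\begin{equation}\label{eq:rigid}
\varphi(W^{-1}(\omega w))=\varphi(W^{-1}(w))\ \text{ on an open set}\quad\Longrightarrow\quad\omega=1 .
\end{equation}
Indeed, the identity extends to the annulus $1<|w|<\rho^{1/b}$, and by continuity to $|w|=1$. There $\varphi\circ W^{-1}$ is injective.

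\medskip\noindent\textbf{Proof of Lemma~\ref{lem:arms}.}
(a) Continue the identity back to the sector $\pi/2<\arg\xi<3\pi/2$. Then \eqref{eq:rigid} applies with $\omega=W(c')/W(c)$, and gives $c=c'$.

(b) Suppose that $z_c^+\equiv z_{c'}^-$. Letting $\xi\to0$ gives $c=c'$. Then $z_c$ and $\varphi\circ z_c$ are both single-valued around $\xi=0$. The first fact says that $c$ is not a critical point of $g$. The second then says that $\varphi$ is meromorphic at $c$. This contradicts $c\in E_j$.

By \eqref{eq:level}, the two functions map horizontal lines to gradient lines of $g$. Only finitely many gradient lines run into a critical point, and all the others tend to infinity. So both functions continue along almost every horizontal ray, and \eqref{eq:level} persists. Far out on such a ray, $\Phi(z_c^+)$ and $\Phi(z_{c'}^-)$ have the same modulus, so their quotient is a unimodular constant. It differs from $1$ because $\Phi$ is univalent near infinity. \qed

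\subsection{Proof of Theorem~\ref{thm:off}}
Let $\nu_n\sta\sigma$ along $\cN$. Put
$$
u_n=\frac1n\log|P_n|,\qquad u=-\log\capG-U^\sigma .
$$
The zeros lie in the convex hull of $\overline G$. So by \eqref{eq:reg}, $u_n\to u$ in $L^1_{\rm loc}$ along $\cN$. By (F2), $u\le h$, with equality in $\Omega$. We shall use Hartogs' lemma \cite[Theorem 3.2.13]{Ho}: if $v$ is continuous on a compact set $K$, then
\begin{equation}\label{eq:hartogs}
\limsup_{n\in\cN}\ \max_K(u_n-v)\le\max_K(u-v).
\end{equation}

Fix $j$ with $\rho_j>1$, and let $Y_j$ be the open set of $\zeta\in G_j$ for which $1/\overline{\varphi(\zeta)}\in\varphi(\cG^*)$. We claim that $u=h$ on a dense subset of $Y_j$.

Take any nonempty open subset of $Y_j$, and a point of it with finite $\tau=\tau_0$. The solutions of $\varphi(z)=\tau_0$ lie outside $\overline G_j$. Choose $R<\rho$ so that at least one solution lies in $\cG_{j,R}$ and none lies on its boundary. After moving $\tau_0$ slightly, the solutions of $\varphi(z)=\tau$ in $\cG_{j,R}$ are simple for $\tau$ near $\tau_0$. They are given by analytic functions $z_1(\tau),\dots,z_m(\tau)$.

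The harmonic functions $g(z_i(\tau))$ are pairwise distinct. Otherwise some quotient $W(z_i)/W(z_l)$ with $i\ne l$ would be a unimodular constant, and \eqref{eq:rigid} would give $z_i=z_l$. So we can find a closed disk $B$ near $\tau_0$, a numbering of the solutions, and $\delta>0$, such that on $B$
$$
g(z_1)+\delta\le\log R,\qquad g(z_1)+\delta\le g(z_i)\quad(i\ge2).
$$
By \eqref{eq:h}, $h(\zeta)=-g(z_1(\tau))$ for $\tau\in B$.

Apply \eqref{eq:stokes} on a level curve close to $\Gamma_j$, and move the contour outward. For $\tau\in B$ this gives
$$
H_n(\tau)=-\sum_{i=1}^m\frac{C_n'(z_i(\tau))}{\varphi'(z_i(\tau))}
+\frac1{2\pi i}\int_{\partial\cG_{j,R}}\frac{C_n\,\varphi'\,dz}{(\varphi-\tau)^2}.
$$
By Lemma~\ref{lem:C}, every term except the one with $i=1$ is at most $e^{-n(g(z_1)+\delta)+o(n)}$. The term with $i=1$ is at least $e^{-ng(z_1)-o(n)}$ at some point of $B$. Let $K$ be the set of $\zeta$ that corresponds to $B$. By \eqref{eq:H}, $\max_K(u_n-h)\ge-o(1)$. By \eqref{eq:hartogs}, $u=h$ at some point of $K$. This proves the claim.

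The set $\{u\ge h\}$ is closed, since $u$ is upper semicontinuous and $h$ is continuous. So it contains $\overline\Omega$ and every $\overline{Y_j}$, and hence every point outside the plateaus. This is the first assertion.

On a plateau $h$ is constant and $u\le h$ is subharmonic. So either $u\equiv h$ there, or $u<h$ throughout. In the second case $\cN$ is deficient by \eqref{eq:hartogs}. \qed

\subsection{Proof of Theorem~\ref{thm:island}}

\noindent\textbf{Type (A).}
Suppose that $\cN$ is deficient on $G_j$. Pass to a subsequence with $\nu_n\sta\sigma$, and define $u$ as above. Then $u<0$ in $G_j$, and $u=g$ in $\overline\Omega$.

Let $\gamma$ be the Green function of $G_j$ with pole at the base point of $\omega_j$, extended by zero. By the maximum principle there is a $c>0$ such that $u\le-c\gamma$ in $G_j$, outside a small disk around the pole. So near $\Gamma_j$ the continuous function $g-c\gamma$ majorizes $u$, and it equals $u$ on $\Gamma_j$. It therefore satisfies the submean inequality on $\Gamma_j$. It is harmonic on both sides, so it is subharmonic near $\Gamma_j$. Its Riesz measure there is $\mu_\Gamma-c\,\omega_j$. Hence $c\,\omega_j\le\mu_\Gamma$, a contradiction.

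\medskip\noindent\textbf{Type (B).}
Suppose that $\cN$ is deficient on $G_j$, and take $\psi,\eta,M$ from Lemma~\ref{lem:def}. Then $\psi$ maps $G_j$ conformally onto a disk. Let $z_0$ be the singular corner, $\alpha\pi$ its angle, and $t_0=\psi(z_0)$.

The function $\xi=b\log(W/W(z_0))$ maps a neighborhood of $z_0$ in $\overline\Omega$ onto a right half-disk. Let $z(\xi)$ be its inverse, so that $g(z(\xi))=\Re\xi$. Continue $\psi$ into $\Omega$ across each of the two arcs, and compose with $z(\xi)$. We get two functions $T^+$ and $T^-$, where $T^\pm=\psi\circ z$ on the upper and lower imaginary half-axis respectively. By Subsection~\ref{sub:corner}, they are analytic in a small punctured closed half-disk, and
$$
T^\pm(\xi)=t_0+a^\pm\xi^{\kappa}(1+o(1)),\qquad\kappa=(2-\alpha)/\alpha,\quad a^\pm\ne0 .
$$
If $T^+\equiv T^-$, then $\psi$ is single-valued and bounded in a punctured neighborhood of $z_0$, and the corner is not singular. Hence $T^+\not\equiv T^-$.

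Fix a small $r_0$. The chord joining $T^+(ir_0)$ and $T^-(-ir_0)$ divides the closed disk $\psi(\overline G_j)$ into two parts. Let $K$ be the closed part that does not contain $t_0$, and let $U=G_j\setminus\psi^{-1}(K)$. Fix an integer $l>1/\kappa$. Approximating $-(t-t_0)^{-l}$ on the convex set $K$ by Runge's theorem, we find a polynomial $q_0$ that is divisible by $(t-t_0)^l$ and has $\Re q_0<0$ on $K$. Put $q=sq_0$. Then $q(T^\pm(\xi))=o(\xi)$, and for small $s>0$ we have:
\begin{itemize}
\item $\Re q(T^\pm(\xi))<\xi$ for $0<\xi\le r_0$;
\item $\Re q(T^\pm(\xi))<\Re\xi$ on the quarter circle from $r_0$ to $\pm ir_0$;
\item $\|q\|_M<\eta/2$.
\end{itemize}
The second property holds near $\pm ir_0$ because $T^\pm(\pm ir_0)\in K$, and elsewhere because $s$ is small.

Apply \eqref{eq:def} to $e^{nq}f$, where $f$ is a polynomial. Enlarge $M$ now so that $|t|\le M$ on $K$ and on the ranges of $T^\pm$. The integral over $G_j$ is at most $e^{-\eta n/2}\|f\|_M$. In what follows, a term is \emph{negligible} if it is exponentially small compared with $\|f\|_M$.

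The integral over $G_j\setminus U$ is negligible, since $\Re q<0$ on $K$ and $\psi'\in L^2(G_j)$. By \eqref{eq:stokes}, the integral over $U$ is an integral over $\partial U$. The part along the preimage of the chord is negligible by Lemma~\ref{lem:C}(a).

The rest of $\partial U$ consists of the images of the segments $[0,\pm ir_0]$. Replace each segment by $[0,r_0]$ followed by a quarter circle. The quarter circles are negligible, by Lemma~\ref{lem:C}(a) and the second property above. What remains is \eqref{eq:lap}, with a smaller $\eta$, for the two functions $T^\pm$ and the amplitudes
$$
A_{\pm,n}(\xi)=\pm e^{n\xi}C_n(z(\xi)).
$$
By Lemma~\ref{lem:laplace}, $|C_n|e^{ng}$ is exponentially small on a disk in $\Omega$. This contradicts Lemma~\ref{lem:C}(c).

\medskip
For both types, Theorem~\ref{thm:off} now shows that every $\sigma\in\mathcal C$ has $U^\sigma=-\log\capG-g=U^{\mu_\Gamma}$ near $\overline V$. So $\sigma=\mu_\Gamma$ near $\overline V$, and (i) follows.

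\medskip\noindent\textbf{Type (C).}
Let $\cN$ be deficient on a plateau of $G_j$, so that $\rho<\infty$. Take $\psi,\eta,M$ from Lemma~\ref{lem:def}. Let $T_c^\pm$ be obtained from $\varphi_c^\pm$ by the M\"obius map that sends $\varphi$ to $\psi$. Since $\psi$ is bounded in $\cG^*$, it has no poles on $\partial\cG^*$, and the series $T_c^\pm$ have no negative terms. So the $T_c^\pm$ have the form required in Lemma~\ref{lem:laplace}.

Write the integral in \eqref{eq:def} as a contour integral by \eqref{eq:stokes}, and pass to the variable $w=W(z)$. Both $W^{-1}$ and $\psi\circ W^{-1}$ continue analytically across the circle $|w|=\rho^{1/b}$, except at the points $W(c)$, $c\in E_j$. Push each arc between these points out to the circle $|w|=(\rho e^{r_0})^{1/b}$, with $r_0$ small. The new contour consists of arcs of that circle and of the two sides of a radial slit at each $W(c)$. The two sides are the two arms at $c$.

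After enlarging $M$, the circular arcs contribute at most $\rho^{-n}e^{-r_0n+o(n)}\|f\|_M$, by Lemma~\ref{lem:C}(a). Multiplying by $\rho^n$ and decreasing $\eta$, we obtain
$$
\Bigl|\sum_{c\in E_j}\sum_\pm\pm\int_0^{r_0}e^{-n\xi}\,a_{c,n}^\pm\,f(T_c^\pm)\,(T_c^\pm)'\,d\xi\Bigr|\le e^{-\eta n}\|f\|_M,
$$
where
$$
a_{c,n}^\pm(\xi)=\rho^ne^{n\xi}C_n(z_c^\pm(\xi)).
$$
By \eqref{eq:level} and Lemma~\ref{lem:C}(a), $|a_{c,n}^\pm|\le e^{o(n)}$.

Group together the arms with the same function $T$. By Lemma~\ref{lem:arms}(a), a group is either a single arm or a hidden symmetry. Apply Lemma~\ref{lem:laplace} with $q=0$. The total amplitude of some group is exponentially small on compact subsets of $\Sigma$. By Lemma~\ref{lem:C}(c), this group is not a single arm. So there is a hidden symmetry $c,c'$ for which $a_{c,n}^+-a_{c',n}^-$ is exponentially small.

This difference continues analytically along the ray of Lemma~\ref{lem:arms}(b), and it stays bounded by $e^{o(n)}$. By (P), it is exponentially small on a disk far out on that ray. Let $\Psi$ be the inverse of $\Phi$ near infinity, and consider
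$$
w^{n+1}\bigl(C_n(\Psi(w))-C_n(\Psi(\chi w))\bigr).
$$
This function is analytic and bounded by $e^{o(n)}$ in a fixed neighborhood of $w=\infty$. We have just shown that it is exponentially small on a disk there. By (P) it is exponentially small at infinity. By Lemma~\ref{lem:C}(b), its value at infinity is
$$
\frac{1-\chi^{-n-1}}{\lambda_n\capG^{n+1}}=(1-\chi^{-n-1})\,e^{o(n)} .
$$
This proves (ii). \qed

\subsection{Proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:one}}
Let $\cN$ satisfy \eqref{eq:dioph}, and let $\sigma$ be the limit of $\nu_n$ along a subsequence of $\cN$. By Theorem~\ref{thm:island}, this subsequence is not deficient on any plateau. By Theorem~\ref{thm:off}, $U^\sigma=U^\beta$ everywhere, so $\sigma=\beta$. Hence $\nu_n\sta\beta$ along $\cN$, and (iii) is the case $\cX=\emptyset$.

For (i) and (ii), take
$$
\cN=\{n:\ |\chi^{n+1}-1|\ge1/n\ \text{ for all }\chi\in\cX\}.
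$$
If $\chi$ is not a root of unity, it excludes a set of density zero, by equidistribution. If $\chi$ has order $d\ge2$, then among large $n$ it excludes only those with $d\mid n+1$. So $\cN$ contains, up to a set of density zero, all $n$ for which $n+1$ is coprime to these finitely many orders.

For the corollary, (F3) gives a $\sigma\in\mathcal C$ with $U^\sigma=U^\beta$ on the uncontrolled island. Theorems~\ref{thm:off} and~\ref{thm:island} give the same equality everywhere else. \qed

\subsection{The lemniscate examples}
Let $Q$ be a polynomial of degree $m$, and let $G=\{|Q|<s\}$ have smooth boundary. For $l\ge1$ and a polynomial $p$ of degree at most $lm-2$, Green's formula gives
$$
\int_Gp\,\overline{(Q^l)'}\,dA=\frac{s^{2l}}{2i}\int_\Gamma\frac{p}{Q^l}\,dz=0 .
$$
Hence
\begin{equation}\label{eq:exact}
P_{lm-1}=\mathrm{const}\cdot Q^{l-1}Q' .
\end{equation}

\medskip\noindent\textbf{Proof of Proposition~\ref{pro:lemn}.}
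In $\Omega$ we have $g=\log(2|z-1|^b|z+1|^{1-b})$. This expression is positive on the imaginary axis and at its only critical point $c=1-2b$. So there are two analytic islands, with harmonic measures $b$ and $1-b$.

The island containing $1$ is mapped onto the unit disk by $2^{1/b}(z-1)(z+1)^{(1-b)/b}$. This function is analytic near the closure of $\cG_{1,R_1}$, and the other island is similar. So both islands are of type (C) with $E_j=\{c\}$. As in Case IV, $\cX\subset\{e^{\pm2\pi ib}\}$.

Theorem~\ref{thm:main} now gives (i) and the first half of (ii). The second half is \eqref{eq:exact} with $Q=(z-1)^k(z+1)^{m-k}$. The measure $\beta$ has no atoms, because $h$ is bounded below.

For (iii), let $O_l$ be the set of $b$ such that, for some $n>l$, the measure $\nu_n$ gives mass greater than $1-1/l$ to the union of the open disks of radius $1/l$ about $\pm1$. Each $P_n$ depends continuously on $b$, so $O_l$ is open. By (ii) it contains every rational $b$. The intersection of the $O_l$ is the required set. \qed

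\medskip\noindent\textbf{Proof of Proposition~\ref{pro:smooth}.}
We refine Hilbert's approximation by lemniscates. Let $D$ be an analytic Jordan domain containing $0$. Let $g$ be its exterior Green function, and $\gamma$ its interior Green function with pole at $0$. Call $D$ \emph{admissible} if $|\nabla g|>\frac12|\nabla\gamma|$ on $\partial D$. The unit disk is admissible, and admissibility is preserved by analytic perturbations that are small in $C^2$.

Let $D$ be admissible. Continue $g$ and $\gamma$ harmonically across $\partial D$. The function $g+\gamma/2$ vanishes on $\partial D$ and has positive outer normal derivative. So for small $\delta>0$ it equals $-\delta$ on an analytic Jordan curve $\ell\subset D$ close to $\partial D$.

Consider the function that equals $g$ outside $\ell$ and $-\gamma/2-\delta$ inside $\ell$. Near $\ell$ it is the maximum of these two expressions, so it is subharmonic. Its Riesz measure is $\frac12\delta_0+\nu$, where $\nu$ lies on $\ell$ and has mass $\frac12$.

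Let $Q$ be monic of large even degree $m$, with $m/2$ zeros at the origin and $m/2$ zeros on $\ell$ distributed approximately as $\nu$. As $m\to\infty$,
$$
\frac1m\log|Q|-\log\mathrm{cap}(\partial D)\longrightarrow g
$$
outside $\ell$, locally uniformly with all derivatives. By the maximum principle, $D'=\{|Q|<\mathrm{cap}(\partial D)^m\}$ is then an analytic Jordan domain for large $m$. It is as close to $D$ in any $C^k$ norm as we wish, and so it is admissible. By \eqref{eq:exact}, $D'$ has Bergman polynomials of arbitrarily large degree with nearly half of their zeros at $0$ and nearly half on $\ell$.

Repeat this construction, starting from the unit disk. At the $k$th step choose $\ell$ within distance $1/k$ of the boundary, and choose a degree $n_k>k$ for which both proportions exceed $1/2-1/k$. For fixed $n$, the zeros of $P_n$ depend continuously on the domain. So we can make all later perturbations so small that the boundaries converge in $C^\infty$ to a Jordan curve $\Gamma$, and that the zeros of $P_{n_k}$ move by less than $1/k$.

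For the limit domain, every cluster point of $\{\nu_{n_k}\}$ has mass $\frac12$ at the origin and mass $\frac12$ on $\Gamma$. If this domain were not singular, its smooth boundary would be analytic. Carleman's theorem \cite[Theorem 3.1]{GPSS} would then keep the zeros away from $\Gamma$ for large $n$. Hence the domain is singular. \qed

\end{document}
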